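\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\pmod}[1]{\,(\textup{mod}\,#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Ramanujan congruences for arbitrary exponents]{Ramanujan congruences for eta quotients with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For weakly holomorphic modular forms of half-integral weight other than $1/2$, $3/2$ and $5/2$, we bound the primes $\ell$ that admit a congruence $c(\ell n+a)\equiv 0 \pmod \ell$ in terms of the level, the weight and the number of zeros in the upper half plane. The poles at the cusps are unrestricted. In particular, one effective bound serves for all eta quotients of a given level and such a weight. As an application we find, for every $r$, all congruences of this shape for partitions whose odd parts come in $r$ colors. The case $r=1$ is the theorem of Ahlgren and Boylan.
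\end{abstract}
\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. Ramanujan proved that
\begin{equation}\label{ram}
\begin{cases}
p(5n+4)&\equiv 0 \pmod 5\\
p(7n+5)&\equiv 0 \pmod 7\\
p(11n+6)&\equiv 0 \pmod{11}
\end{cases}
\end{equation}
for all $n$. A sequence $c(n)$ is said to obey a \emph{Ramanujan congruence} modulo a prime $\ell$ if there is an $a$ such that $c(\ell n+a)\equiv 0\pmod \ell$ for all $n$. Building on work of Kiming and Olsson \cite{ko}, Ahlgren and Boylan \cite{ab} proved that \eqref{ram} is the full list for $p(n)$.

Sinick \cite{si} considered the products $\prod_{i=1}^{j}\prod_{n\geq 1}(1-q^{a_in})^{-1}$. For even $j$ he showed that a prime admitting a Ramanujan congruence divides some $a_i$ or is at most $j+4$. He asked for a bound when $j$ is odd, that is, in half-integral weight, and for a description of all tuples $(\ell;a_1,\ldots,a_j)$ that give a congruence. Boylan \cite{bo} had treated a range of odd powers of the partition generating function. By a theorem of Choi (see \cite[Section 1]{wa}), a fixed nonzero weakly holomorphic form with integer coefficients and half-integral weight other than $1/2$ and $3/2$ has only finitely many Ramanujan congruences. Wang \cite{wa} recently settled the two remaining weights, with effective bounds.

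These half-integral weight results concern one form, or a finite-dimensional space of forms, so their bounds depend on the orders of the poles at the cusps. This is a serious restriction for Sinick's second question. The exponents of an eta quotient matter only modulo $\ell$, so a typical exponent, and with it a typical pole, has size comparable to $\ell$. The simplest example is the family
\begin{equation}\label{cr}
F_r(q)=\prod_{n=1}^{\infty}\frac{(1-q^{2n})^{r-1}}{(1-q^n)^r}=\sum_{n=0}^{\infty}c_r(n)q^n
\end{equation}
of Hirschhorn and Sellers \cite{hs}, whose members all have weight $-1/2$. For $r\geq 1$, $c_r(n)$ counts the partitions of $n$ in which the odd parts come in $r$ colors. We determine all of its Ramanujan congruences.

\begin{theorem}\label{t1}
Let $r\in\Z$ and let $\ell$ be prime. Then $c_r(\ell n+a)\equiv 0\pmod \ell$ for all $n$ if and only if one of the following holds:
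\begin{itemize}
\item $\ell=2$, $r$ is even and $a$ is odd,
\item $\ell=5$, $r\equiv 0,1\pmod 5$ and $24a\equiv 2-r\pmod 5$,
\item $\ell=7$, $r\equiv 0,1,3,4,5\pmod 7$ and $24a\equiv 2-r\pmod 7$,
\item $\ell=11$, $r\equiv 0,1,4,6,8\pmod{11}$ and $24a\equiv 2-r\pmod{11}$.
\end{itemize}
\end{theorem}

The case $r=1$ is the theorem of Ahlgren and Boylan, and the case $r=2$ of overpartitions is due to Dewar \cite{de}. The congruences modulo $7$ are those of \cite{hs}. We claim no novelty for any individual congruence in the list. What is new is that the list is complete.

Our main result says that the existence of a bound independent of the exponents is a general fact.

\begin{theorem}\label{t2}
Let $N\geq 1$ and let $j_0$ be an odd integer other than $-1$ and $-3$. There is an effectively computable constant $C(N,j_0)$ with the following property. Let $\ell>C(N,j_0)$ be prime, and let $r_d$, for $d\mid N$, be any integers with $\sum_d r_d\equiv j_0\pmod \ell$. Then the coefficients of
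\[
\prod_{d\mid N}\prod_{n=1}^{\infty}\frac{1}{(1-q^{dn})^{r_d}}
\]
obey no Ramanujan congruence modulo $\ell$.
\end{theorem}

The values $-1$ and $-3$ must be excluded, by the identities of Euler and Jacobi for $\prod(1-q^n)$ and $\prod(1-q^n)^3$. In Sinick's notation, Theorem \ref{t2} disposes of every tuple with all $a_i\mid N$ and $j\equiv j_0\pmod\ell$. It therefore reaches into the range $j>\ell$.

What matters about eta quotients is that they have no zeros in the upper half plane $\HH$. Put $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod(1-q^n)$. For $24\mid N$, we say that $f$ is a weakly holomorphic form of weight $k$ for $\Gamma(N)$ if $f/\eta^{2k}$ is a modular function for $\Gamma(N)$ with no poles in $\HH$.

\begin{theorem}\label{t3}
Let $24\mid N$, let $D\geq 0$, and let $k\in\frac12+\Z$ with $k\neq\frac12,\frac32,\frac52$. There is an effectively computable constant $C(N,k,D)$ with the following property. Let $f=\sum c(n)q^{n/N}$ be a weakly holomorphic form of weight $k$ for $\Gamma(N)$ with integer coefficients and at most $D$ zeros in $\Gamma(N)\backslash\HH$, counted with multiplicity. If $\ell>C(N,k,D)$ is prime and $f\not\equiv 0\pmod\ell$, then $c(n)$ obeys no Ramanujan congruence modulo $\ell$.
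\end{theorem}

By the valence formula, a bound on the poles implies a bound on the zeros, but not conversely. Thus Theorem \ref{t3} contains Choi's theorem in these weights. We should also say what is not proved. Unlike Sinick's bound for even $j$, our constants depend on the level, and our theorems answer only part of his second question.

As in \cite{ko} and \cite{ab}, a congruence for $f$ produces a second modular form (mod $\ell$) of small weight. Its coefficients agree up to sign with those of a derivative of $f$. The idea of transferring such a pair to characteristic zero is taken from the arguments of Choi and Wang \cite[Section 2.1]{wa}, where it is carried out by linear algebra in a fixed space of forms. Our forms lie in no fixed space, but their logarithmic derivatives do, so we transfer these instead. The resulting functions have complex orders at the cusps and multipliers that need not be unitary. We rule them out by a pointwise inequality that contradicts Parseval's identity.

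Section 2 collects facts about modular forms (mod $\ell$). In Section 3 we determine the residue class of a congruence and construct the second form. Section 4 contains the analytic lemma. We prove Theorems \ref{t2} and \ref{t3} in Section 5 and Theorem \ref{t1} in Section 6, and we close with some questions in Section 7.

\section{Modular forms (mod $\ell$) for $\Gamma(N)$, $N\geq 3$}

Let $\ell\nmid 6N$, and fix a reduction map from the algebraic integers to $\overline{\F}_\ell$. Write $M_w$ and $M_w^!$ for the spaces of holomorphic and weakly holomorphic modular forms of integral weight $w$ for $\Gamma(N)$ over $\overline{\F}_\ell$. The group $SL_2(\Z)$ acts on them, and each $X|\gamma$ has an expansion in powers of $q^{1/N}$. By the \emph{zeros} of $X$ we mean its zeros on the modular curve away from the cusps, counted with multiplicity.

We read exponents in $\frac1N\Z$ modulo $\ell$. We say that $X$ has a \emph{congruence in the class} $b\in\F_\ell$ if its coefficient of $q^x$ vanishes whenever $x\equiv b$. Let $\theta=q\,\frac{d}{dq}$, let $E_w$ be the normalized Eisenstein series for $SL_2(\Z)$, and let $\Delta=\eta^{24}$. The reduction $A$ of $E_{\ell-1}$ has expansion $1$ at every cusp. The filtration $w_\ell(X)$ of a nonzero form is the least weight of a weakly holomorphic form with the same expansion.

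The following facts are standard; see \cite{ka} and \cite[Sections 2 and 4]{gr}. They extend from holomorphic to weakly holomorphic forms upon multiplication by a power of $\Delta^\ell$.

\begin{lemma}\label{facts}
\textup{(i)} For $0\neq X\in M_w^!$, the number of zeros plus the sum of the orders at the cusps is $w$ times a positive constant depending only on $N$. For $w\geq 2$, the space $M_w$ is spanned by reductions of forms in characteristic zero.

\textup{(ii)} Two forms with the same nonzero expansion differ by a power of $A$. Nonzero forms whose weights are pairwise incongruent modulo $\ell-1$ have linearly independent expansions.

\textup{(iii)} If $X\in M_w^!$, then $\partial X=\theta X-\frac{w}{12}E_2X$ lies in $M_{w+2}^!$. The form $A\,\partial X+\frac w{12}E_{\ell+1}X\in M_{w+\ell+1}^!$ has expansion $\theta X$. Both constructions commute with the action of $SL_2(\Z)$.

\textup{(iv)} If $\ell\nmid w_\ell(X)$, then $\theta X\neq 0$ and $w_\ell(\theta X)=w_\ell(X)+\ell+1$. If $\ell\mid w_\ell(X)$ and $\theta X\neq 0$, then $w_\ell(\theta X)=w_\ell(X)+\ell+1-t(\ell-1)$ with $t\geq 1$.
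\end{lemma}

By (ii) and (iii), any form $Y$ with expansion $\theta^iX$ satisfies
\begin{equation}\label{allcusps}
Y|\gamma=\theta^i(X|\gamma)\qquad\text{for all }\gamma\in SL_2(\Z).
\end{equation}
In particular, the order of $Y$ at each cusp is at least that of $X$. This gives the following version of \cite[Lemma 4.1]{si}.

\begin{lemma}\label{lower}
Suppose that $0\neq X\in M_\kappa^!$ has at most $D$ zeros. Then there is a form
\begin{equation}\label{Q}
Q=E_4^{3D}+\sum_{i=1}^{D}u_iE_4^{3(D-i)}\Delta^i
\end{equation}
such that $Q/X$ is weakly holomorphic. Moreover, $w_\ell(\theta^iX)\geq\kappa-12D$ for every $i\geq 0$ with $\theta^iX\neq 0$.
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_D$ be the values of $E_4^3/\Delta$ at the zeros of $X$, completed arbitrarily to a list of length $D$. Take $Q=\prod_i(E_4^3-t_i\Delta)$. If $Y\neq 0$ has expansion $\theta^iX$, then $QY/X$ is holomorphic everywhere by \eqref{allcusps}, so its weight is nonnegative.
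\end{proof}

\section{Determination of the class of a congruence}

The next lemma is the theta cycle argument of \cite[Propositions 2 and 3]{ko}, with Lemma \ref{lower} supplying the extra hypothesis pointed out in \cite{si}. We include the short proof. From now on $m=(\ell-1)/2$.

\begin{lemma}\label{cycle}
Let $\ell>12D+1$ and $1\leq\kappa\leq\ell-1$. Suppose that $0\neq X\in M_\kappa^!$ has at most $D$ zeros and has a congruence in the class $b$.

\textup{(i)} If $b\neq 0$, then $\kappa=(\ell+1)/2$ or $\kappa=(\ell+3)/2$.

\textup{(ii)} If $b=0$ and $\kappa\geq 3$, then $\theta^{\ell+1-\kappa}X$ is nonzero and has filtration $\ell+3-\kappa$.
\end{lemma}

\begin{proof}
Put $w_i=w_\ell(\theta^iX)$. Lemma \ref{lower} gives
\begin{equation}\label{floor}
w_i>\kappa-(\ell-1).
\end{equation}
Hence $w_0=\kappa$. It follows that $\theta X\neq 0$, and so $\theta^iX\neq 0$ for all $i$. Call $i$ a \emph{drop} if $\ell\mid w_i$. The first drop is $\ell-\kappa$.

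For a drop $i$, let $t$ be as in Lemma \ref{facts}(iv) and let $i+e$ be the next drop. Then $0\equiv w_{i+e}\equiv t+e\pmod\ell$, so $t+e\geq\ell$. If $w_i$ is periodic with period $p$, then over the drops in one period we have $\sum e=p$ and $(\ell-1)\sum t=(\ell+1)p$. Therefore
\begin{equation}\label{period}
\sum(t+e)=\ell p/m.
\end{equation}

(i) The hypothesis says that $(\theta-b)^{\ell-1}X=X$, that is, $\sum_{i=1}^{\ell-1}b^{-i}\theta^iX=0$. The weight of $\theta^iX$ is $\kappa+2i$ modulo $\ell-1$, so Lemma \ref{facts}(ii) gives $\theta^{m+1}X=\pm\theta X$. Thus $(w_i)_{i\geq 1}$ has period $m$. By \eqref{period} there is exactly one drop in $[1,m]$, and it must be $\ell-\kappa$. If $\ell-\kappa\leq m-2$, then
\[
w_{m-1}=w_{m+1}-2(\ell+1)=\kappa-(\ell+1),
\]
contrary to \eqref{floor}. So $\ell-\kappa$ is $m$ or $m-1$.

(ii) Now $\theta^{\ell-1}X=X$. The index $\ell-2$ is a drop, since otherwise $w_{\ell-2}=\kappa-(\ell+1)$. It is different from $\ell-\kappa$. By \eqref{period} these are the only two drops in a period, and $t+e=\ell$ for each. At the first one $e=\kappa-2$, so $t=\ell+2-\kappa$ and
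\[
w_{\ell+1-\kappa}=\kappa+(\ell+1-\kappa)(\ell+1)-(\ell+2-\kappa)(\ell-1)=\ell+3-\kappa.\qedhere
\]
\end{proof}

When $\kappa=k+\ell/2$, it is convenient to put $s=\frac32-k$. Part (ii) then says that
\begin{equation}\label{second}
\theta^{m+s}X\ \text{ is the expansion of a nonzero form }\ Y\in M^!_{\kappa+2s}.
\end{equation}

\section{A lemma about forms with complex exponents}

In this section all forms have complex coefficients. Fix $N\geq 3$, $D\geq 0$ and a \emph{negative} $k\in\frac12+\Z$, and put $s=\frac32-k$. Let $Q$ be as in \eqref{Q}. Let $P$ and $R$ be holomorphic modular forms for $\Gamma(N)$ of weights $12D+2$ and $12D+2s$. For $\gamma\in SL_2(\Z)$ put
\[
\mu_\gamma=\frac k{12}+(P|\gamma)(\infty),\qquad \nu_\gamma=(R|\gamma)(\infty),
\]
and write $\mu$ for $\mu_\gamma$ when $\gamma$ is the identity. Define series
\[
f=q^\mu\sum_{n\geq 0}\alpha(n)q^{n/N},\qquad g=q^\mu\sum_{n\geq 0}\beta(n)q^{n/N}
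\]
by the conditions
\begin{equation}\label{fg}
\alpha(0)=1,\qquad \theta f=\Big(\frac k{12}E_2+\frac PQ\Big)f,\qquad g=\frac RQ\,f.
\end{equation}
Finally, define
\begin{equation}\label{Ln}
L_0=1,\qquad L_{n+1}=\theta L_n+\Big(\frac PQ-\frac n6E_2\Big)L_n.
\end{equation}
Thus $L_n=\partial^nf/f$ if $f$ is given weight $k$.

\begin{lemma}\label{key}
There is no triple $(P,Q,R)$ that satisfies all of the following:
\begin{enumerate}
\item[(a)] for every $n\geq 0$, $QL_n$ is a holomorphic modular form of weight $12D+2n$ for $\Gamma(N)$;
\item[(b)] $\beta(n)^2=(\mu+n/N)^{2s}\alpha(n)^2$ for every $n\geq 0$;
\item[(c)] $\nu_\gamma^2=\mu_\gamma^{2s}$ for every $\gamma\in SL_2(\Z)$.
\end{enumerate}
\end{lemma}

By (b), the functions $g$ and $\theta^sf$ have Fourier coefficients of the same absolute values. We will show that $\theta^sf$ is nevertheless larger than $g$ wherever $g$ is large. We first locate these places. Write $z=x+iy$. Implied constants may depend on $P$, $Q$ and $R$.

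\begin{lemma}\label{growth}
Assume \textup{(a)} and \textup{(b)}. Then the following hold.

\textup{(i)} The series $f$ and $g$ converge on all of $\HH$.

\textup{(ii)} We have $\Re\mu_\gamma<0$ for some $\gamma$.

\textup{(iii)} There is a constant $K$ such that for $0\leq x\leq N$ and $0<y<\frac12$ one can find coprime integers $a$ and $c\geq 1$ with
\[
\log|g(z)|\leq K\big(y^{-1/2}+|cz-a|^{-1}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{growth}]
(i) Since $Q$ has constant term $1$, the series $f$ converges for large $y$. By \eqref{fg}, $f'/f$ extends meromorphically to $\HH$. Each $f^{(n)}/f$ is a combination of $L_0,\ldots,L_n$ with coefficients holomorphic on $\HH$. So by (a), its order of pole at a given point $z_0$ is bounded independently of $n$.

If $f'/f$ had a pole of order $e\geq 2$ at $z_0$, then $f^{(n)}/f$ would have a pole of order $ne$. If $f'/f$ has a simple pole with residue $\rho$, then the coefficient of $(z-z_0)^{-n}$ in $f^{(n)}/f$ is $\rho(\rho-1)\cdots(\rho-n+1)$. Hence every pole of $f'/f$ is simple with positive integral residue, and $f$ extends holomorphically to $\HH$. As $q^{-\mu}f$ has period $N$, its Fourier series converges on $\HH$. By (b) the same is true for $g$.

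(ii) The function $h=f/\eta^{2k}$ satisfies $\theta h/h=P/Q$, so $dh/h$ is a meromorphic differential on the compact curve $X(N)$. Its residues away from the cusps are nonnegative, and its residue at $\gamma\infty$ is $N(\mu_\gamma-k/12)$. The residues sum to zero, so $\Re\mu_\gamma\leq k/12<0$ for some $\gamma$.

(iii) Since $dh/h$ is invariant, there is a homomorphism $\psi:\Gamma(N)\to\mathbb C^\times$ with $h(\delta z)=\psi(\delta)h(z)$. Then $G(z)=y^{k/2+s}|g(z)|$ satisfies $G(\delta z)=|\psi(\delta)|G(z)$.

Write $z=\gamma w$, where $w$ lies in the standard fundamental domain of $SL_2(\Z)$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Since $y<\frac12$ we may take $c\geq 1$. Write $\gamma=\delta\gamma_0$ with $\delta\in\Gamma(N)$ and $\gamma_0$ in a fixed set of coset representatives. The functions $P|\gamma_0/Q$ and $R|\gamma_0/Q$ are bounded near $\infty$, so $G(\gamma_0w)\leq e^{O(\Im w)}$.

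By the Euclidean algorithm, the length of $\gamma$ as a word in the standard generators is $O(|a|+|b|+|c|+|d|)$. The same bound then holds for the length of $\delta$ in a fixed finite set of generators of $\Gamma(N)$, and hence for $\log|\psi(\delta)|$.

It remains to estimate these quantities. Put $L=|cw+d|=|cz-a|^{-1}$. We have $\sqrt3/2\leq\Im w\leq L$. Also $y=\Im w/L^2\leq 1/(c^2\Im w)$, so $c\ll y^{-1/2}$. Finally,
\[
|d|\leq L+c/2,\qquad |a|\leq c|z|+1/L\ll c,\qquad |b|=|ad-1|/c\ll|d|+1.
\]
So $\log G(z)\leq O(y^{-1/2}+L)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Assume (a), (b) and (c). Throughout, $y$ tends to $0$.

\emph{Step 1: expansions near a rational number.} Fix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ with $c\geq 1$, and suppose that $|z-a/c|\ll y$. Put
\[
W=\gamma^{-1}z+\frac dc=\frac{-1}{c^2(z-a/c)},\qquad \lambda=2\pi i\mu_\gamma W.
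\]
Both $|W|$ and $\Im W$ have exact order $1/y$.

The function $f_\gamma(w)=(cw+d)^{-k}f(\gamma w)$ is a constant multiple of $\eta(w)^{2k}h(\gamma w)$. So $\theta f_\gamma/f_\gamma=\frac k{12}E_2+P|\gamma/Q$, a power series in $e^{2\pi iw/N}$ with constant term $\mu_\gamma$. Integrating, we find
\begin{equation}\label{local}
f(z)=BW^ke^\lambda\big(1+\xi(W)\big),\qquad
g(z)=Bc^{2s}W^{k+2s}e^\lambda\big(\nu_\gamma+O(y^2)\big).
\end{equation}
Here $B\neq 0$ is a constant and $\xi$ is a power series in $e^{2\pi iW/N}$ without constant term. In particular, $\xi$ and its derivatives are smaller than any power of $y$.

In terms of $W$ we have $\theta=\frac{c^2W^2}{2\pi i}\frac d{dW}$. If $\mu_\gamma\neq 0$, then for any $u$,
\[
\theta\big(W^ue^\lambda\big)=c^2\mu_\gamma W^{u+2}e^\lambda(1+u/\lambda).
\]
We apply this $s$ times. Since $k+(k+2)+\cdots+(k+2s-2)=s(k+s-1)=s/2$, we obtain
\[
\theta^sf(z)=Bc^{2s}\mu_\gamma^sW^{k+2s}e^\lambda\Big(1+\frac s{2\lambda}+O(y^2)\Big).
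\]
By (c) we have $|\nu_\gamma|=|\mu_\gamma|^s$. Therefore, if $\mu_\gamma\neq 0$,
\begin{equation}\label{ratio}
|\theta^sf(z)|^2=|g(z)|^2\Big(1+\frac{s\,\Re\lambda}{|\lambda|^2}+O(y^2)\Big).
\end{equation}

\emph{Step 2: the function $g$ is large somewhere.} By Lemma \ref{growth}(ii) we can choose $\gamma$ with $\Re\mu_\gamma<0$. Multiplying on the left by an element of $\Gamma(N)$, and changing sign if necessary, we may assume that $c\geq 1$ and $0<a/c<N$. Define $\epsilon>0$ by $3\epsilon=-2\pi\Re\mu_\gamma/c^2$. If $|x-a/c|\leq y^2$, then $W=i/(c^2y)+O(1)$, so $\Re\lambda=3\epsilon/y+O(1)$. Since $\nu_\gamma\neq 0$, \eqref{local} gives
\begin{equation}\label{big}
|g(z)|\geq e^{2\epsilon/y}\qquad\text{for }|x-a/c|\leq y^2.
\end{equation}

\emph{Step 3: where $g$ is large, $\theta^sf$ is larger.} Let $S_y$ be the set of $x\in[0,N]$ with $|g(x+iy)|\geq e^{\epsilon/y}$. For $x\in S_y$, Lemma \ref{growth}(iii) gives a fraction $a/c$ with
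\[
cy\leq|cz-a|\leq 2Ky/\epsilon.
\]
So $a/c$ lies in a finite set independent of $z$, and $|z-a/c|\ll y$. Fix one $\gamma$ for each fraction in this set and apply Step 1. As $|g(z)|\geq e^{\epsilon/y}$, \eqref{local} forces $\Re\lambda\geq\epsilon/(2y)$. In particular $\mu_\gamma\neq 0$. Since $|\lambda|\ll 1/y$ and $s>0$, \eqref{ratio} gives a constant $\epsilon'>0$ such that
\begin{equation}\label{gain}
|\theta^sf(z)|^2-|g(z)|^2\geq\epsilon'y\,|g(z)|^2\qquad\text{for all }x\in S_y.
\end{equation}

\emph{Step 4: the contradiction.} By (b) and Parseval's identity,
\[
\int_0^N|q^{-\mu}|^2\big(|\theta^sf(z)|^2-|g(z)|^2\big)\,dx=0.
\]
The factor $|q^{-\mu}|^2$ lies between two positive constants. By \eqref{big} and \eqref{gain}, the integral over $S_y$ is at least a positive constant times $y^3e^{4\epsilon/y}$. The integral over the complement is at least $-O(e^{2\epsilon/y})$. The sum is positive for small $y$, which is absurd.
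\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Both theorems follow from a statement about integral weights near $\ell/2$.

\begin{proposition}\label{main}
Let $N\geq 3$, $D\geq 0$ and $k\in\frac12+\Z$. Suppose that $k\neq\frac12,\frac32$, and that $D=0$ if $k=\frac52$. For all primes $\ell$ beyond a bound that is effectively computable from $N$, $k$ and $D$, no nonzero $X\in M^!_{k+\ell/2}$ with at most $D$ zeros has a congruence in any class.
\end{proposition}

\begin{proof}
Let $\kappa=k+\ell/2$, and take $\ell\nmid 6N$ so large that $\ell>12D+1$ and $3\leq\kappa\leq\ell-1$. Suppose that $X$ has a congruence. By Lemma \ref{cycle} its class is $0$, and we have the form $Y$ of \eqref{second}, of weight $3-k+\ell/2$.

If $k>\frac32$, then $Y$ has smaller weight than $X$, and by \eqref{allcusps} its orders at the cusps are no smaller. So $Y$ has fewer zeros than $X$, which is impossible if $D=0$. Also, $Y$ has a congruence in the class $0$. For $k\geq\frac72$ we may therefore replace $X$ by $Y$ and $k$ by $3-k$. From now on we assume that $k<0$.

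We regard the conditions of Lemma \ref{key} as polynomial equations. Let $\zeta_N=e^{2\pi i/N}$, and fix bases over $\mathbb Q(\zeta_N)$ for the spaces of holomorphic modular forms for $\Gamma(N)$. The unknowns are $u_1,\ldots,u_D$ and the coordinates of $P$ and $R$, so they are finite in number. Since $Q$ has constant term $1$, \eqref{fg} and \eqref{Ln} show that $\mu_\gamma$, $\nu_\gamma$, $\alpha(n)$, $\beta(n)$ and the coefficients of $QL_n$ are polynomials in the unknowns over $\mathbb Q(\zeta_N)$. A series belongs to a given space of modular forms exactly when its coefficients satisfy a sequence of linear equations, which can be read off from an echelon basis. So (a), (b) and (c) amount to a computable sequence of equations
\[
\Phi_1=\Phi_2=\cdots=0
\]
over $\mathbb Q(\zeta_N)$, depending only on $N$, $k$ and $D$.

By Lemma \ref{key} this system has no complex solution. By the Nullstellensatz there is an identity
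\begin{equation}\label{null}
1=\Psi_1\Phi_1+\cdots+\Psi_T\Phi_T
\end{equation}
with polynomials $\Psi_i$ over $\mathbb Q(\zeta_N)$. One can find it by trying $T=1,2,\ldots$ in turn.

Now return to characteristic $\ell$. Take $Q$ from Lemma \ref{lower}, and put
\[
P=Q\,\frac{\partial X}X,\qquad R=Q\,\frac YX.
\]
These forms are holomorphic away from the cusps by the choice of $Q$. They are holomorphic at the cusps because $\partial$ and $\theta$ do not lower the order there. We check that they satisfy the reduced equations. Note that $\kappa\equiv k\pmod\ell$.

First, \eqref{Ln} gives $QL_n=Q\,\partial^nX/X$, which lies in $M_{12D+2n}$ for the same reasons. This is (a).

Second, $X$ satisfies the differential equation in \eqref{fg}. Hence $\mu$ is the leading exponent of $X$ modulo $\ell$. After we scale $X$ to have leading coefficient $1$, its successive coefficients are the $\alpha(n)$ as long as $n<\ell$. Those of $Y=RX/Q$ are then the $\beta(n)$. So $\beta(n)=(\mu+n/N)^{m+s}\alpha(n)$ for $n<\ell$. Since $s\geq 1$, we have $x^{2(m+s)}=x^{2s}$ for all $x\in\F_\ell$, and (b) follows for $n<\ell$.

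Third, $\mu_\gamma$ is the leading exponent of $X|\gamma$ modulo $\ell$, and \eqref{allcusps} gives $\nu_\gamma=\mu_\gamma^{m+s}$. This implies (c).

Only finitely many weights, indices and denominators occur in \eqref{null}. So for $\ell$ beyond a computable bound, the bases involved reduce to bases, \eqref{null} can be reduced, and $(P,Q,R)$ is a common zero of the reductions of $\Phi_1,\ldots,\Phi_T$. This gives $1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The eta quotients $\prod_{d\mid N}\eta(dz)^{e_d}$ of integral weight form a finitely generated group, and each of them is a weakly holomorphic form for some principal congruence subgroup. Hence they are all forms for a single $\Gamma(M)$, where $M\geq 3$ is computable from $N$. They and their reciprocals have integer coefficients, so their reductions have no zeros.

Put $k=-j_0/2$. The hypothesis on $\sum r_d$ gives an integer $t$ such that
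\[
X=\eta(z)^{\ell t}\prod_{d\mid N}\eta(dz)^{-r_d}
\]
has weight $k+\ell/2$. Since $\eta(z)^{\ell t}\equiv\eta(\ell z)^t\pmod\ell$, a Ramanujan congruence for the product in the theorem gives a congruence for the reduction of $X$. Now apply Proposition \ref{main} with level $M$ and $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $h=f/\eta^{2k}$. The product of the $h|\gamma$ over $\gamma\in SL_2(\Z/N\Z)/\pm1$ is a polynomial in $E_4^3/\Delta$, and its degree is the number of zeros of $h$. This holds both in characteristic zero and after reduction. Since the degree cannot increase under reduction, the reduction $X$ of $\eta^{\ell+2k}h=\eta^\ell f$ is a nonzero element of $M^!_{k+\ell/2}$ with at most $D$ zeros. A Ramanujan congruence for $c(n)$ gives a congruence for $X$, and Proposition \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Replacing $r$ by $r+\ell$ multiplies $F_r$, modulo $\ell$, by an invertible series in $q^\ell$. So only $r$ modulo $\ell$ matters. We have
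\[
c_r(0)=1,\qquad c_r(1)=r,\qquad c_r(2)=1+r(r+1)/2.
\]

For $\ell=2$ these values force $a$ to be odd and $r$ to be even. This suffices, since $F_0$ is a series in $q^2$. For $\ell=3$ there is no congruence, because
\[
F_0=1+q^2+2q^4+\cdots,\quad F_1=1+q+2q^2+\cdots,\quad F_2=1+2q+4q^2+\cdots.
\]

Let $\ell\geq 5$. Put $f_r(z)=q^{(r-2)/24}F_r(q)$, and let $X$ be the reduction of
\[
\eta(z)^\ell f_r(z)=\eta(z)^{\ell-r}\eta(2z)^{r-1}.
\]
This form has weight $\kappa=m$ and no zeros, and $\Gamma_0(2)$ acts on it by a character. By Lemma \ref{cycle}(i), a congruence must be in the class $0$, which means that $24a\equiv 2-r\pmod\ell$. We assume this from now on, with $0\leq a<\ell$. For $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the transformation law of $\eta$ shows that
\begin{equation}\label{XS}
X|S\ \text{ is a nonzero multiple of }\ \eta(z)^\ell f_{r'}(z/2),\qquad r'=1-r.
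\end{equation}
Define $0\leq a'<\ell$ by $24a'\equiv 2-r'\pmod\ell$. Then $8(a+a')\equiv 1\pmod\ell$.

\medskip
\emph{The listed congruences hold.} Suppose that $Z=X-\theta^{\ell-1}X$ is not zero. Since $\theta Z=0$, its filtration is divisible by $\ell$. The filtration is also congruent to $\kappa$ modulo $\ell-1$, and hence to $\ell\kappa$ modulo $\ell(\ell-1)$. As $\kappa\geq 2$,
\[
w_\ell(Z)\leq\kappa+\ell^2-1<\ell\kappa+\ell(\ell-1),
\]
so $w_\ell(Z)\leq\ell\kappa$. Thus $Z/X$ is a nonzero holomorphic form of weight $(\ell-1)\kappa$ for $\Gamma_0(2)$. Its orders at the two cusps are at least $a$ and $a'$, so the valence formula gives
\begin{equation}\label{val}
a+a'\leq(\ell-1)\kappa/4.
\end{equation}

For $\ell=5,7,11$ the right side is $2,\frac92,\frac{25}2$ respectively, while $a+a'\equiv 2,1,7\pmod\ell$. So \eqref{val} fails, and the congruence holds, when $a$ exceeds $2,1,7$ respectively. This gives the whole list except for $r\equiv 0,1\pmod{11}$, and these two cases follow from \eqref{ram}.

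The remaining cases for $\ell=5$ are $(r,a)=(2,0),(3,1),(4,2)$, where $c_r(a)=1,3,11$. For $\ell=7$ they are $(2,0)$ and $(6,1)$, where $c_r(a)=1,6$. None of these gives a congruence.

\medskip
\emph{There are no others for $\ell\geq 11$.} Suppose that $X$ has a congruence. By \eqref{second} with $s=2$, the quotient $\theta^{m+2}X/X$ is a holomorphic form of weight $4$ for $\Gamma_0(2)$. By the valence formula such forms are spanned by $E_4(z)$ and $E_4(2z)$. So there are $u$ and $v$ with
\[
\big(uE_4(z)+vE_4(2z)\big)F_r=\sum_{n\geq 0}\epsilon_n(r-2+24n)^2c_r(n)q^n,
\]
where $\epsilon_n$ is the Legendre symbol of $(r-2+24n)/24$. Applying $S$, and using \eqref{allcusps} and \eqref{XS}, we also get
\[
\big(\tfrac v4E_4(z)+4uE_4(2z)\big)F_{r'}=\sum_{n\geq 0}\epsilon_n'(r'-2+24n)^2c_{r'}(n)q^n,
\]
where $\epsilon_n'$ is the Legendre symbol of $(r'-2+24n)/48$. If one of these symbols vanishes we replace it by $1$, which changes neither identity.

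The constant terms give $u+v=\epsilon_0(r-2)^2$ and $4u+v/4=\epsilon_0'(r+1)^2$. The coefficient of $q$ in the first identity gives $240u+r(u+v)=\epsilon_1r(r+22)^2$. Put $\sigma=\epsilon_0\epsilon_0'$, $\tau=\epsilon_0\epsilon_1$ and $\tau'=\epsilon_0'\epsilon_1'$. Eliminating $u$ and $v$, we obtain
\begin{equation}\label{cubic}
\tau\,r(r+22)^2=(r-16)(r-2)^2+64\sigma(r+1)^2\qquad\text{in }\F_\ell.
\end{equation}
By symmetry the same equation holds with $r'$ and $\tau'$ in place of $r$ and $\tau$. Note that $\tau$ is the Legendre symbol of $(r-2)(r+22)$ whenever this product is nonzero, and likewise for $\tau'$. With $H(r)=r^3-20r^2+212r-64$, equation \eqref{cubic} reads as follows.
\[
\begin{array}{c|cc}
&\tau=1&\tau=-1\\ \hline
\sigma=1& r=0& r(r+10)(r+34)=0\\
\sigma=-1&(r+4)(4r+1)=0&H(r)=0
\end{array}
\]
We now use $r+r'=1$.

\emph{Case 1: $\sigma=1$.} Here $r,r'\in\{0,-10,-34\}$, so $\ell$ divides one of $11$, $21$, $35$, $45$ and $69$. Either $\ell=11$ and $\{r,r'\}=\{0,1\}$, or $\ell=23$ and $r=12$. The latter requires $\tau=-1$, whereas $10\cdot 34\equiv 8^2\pmod{23}$.

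\emph{Case 2: $\sigma=-1$ and $\tau=\tau'=1$.} Here $r,r'\in\{-4,-\frac14\}$, so $\ell$ divides $3$, $9$ or $21$. This is impossible.

\emph{Case 3: $\sigma=-1$ and $\tau\neq\tau'$.} By symmetry we may take $\tau=-1$ and $\tau'=1$. Then $r\in\{5,\frac54\}$ and $H(r)=0$. We have
\[
H(5)=3^3\cdot 23,\qquad 64H(\tfrac54)=3^3\cdot 11\cdot 37.
\]
If $\ell=23$, then $(r-2)(r+22)=81$, contrary to $\tau=-1$. If $\ell=37$, then $(r'-2)(r'+22)=-87\cdot(\frac34)^2$. Since $-87\equiv 24$ is a nonresidue modulo $37$, this is contrary to $\tau'=1$. There remains $\ell=11$ with $\{r,r'\}=\{4,8\}$.

\emph{Case 4: $\sigma=\tau=\tau'=-1$.} Put $t=rr'$. Then
\[
0=H(r)+H(r')=37t+65,\qquad 0=H(r)-H(r')=(r-r')(193-t).
\]
If $r=r'=\frac12$, then $\ell\mid 297$, so $\ell=11$ and $r=6$. Otherwise $t=193$ and $\ell\mid 7206=6\cdot 1201$, so $\ell=1201$. In that case $\tau\tau'$ is the Legendre symbol of
\[
(t+2)(t+506)=3^2\cdot 5\cdot 13\cdot 233.
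\]
By quadratic reciprocity this symbol is $(\frac15)(\frac5{13})(\frac{36}{233})=-1$, contrary to $\tau=\tau'$.

Thus $\ell=11$ and $r\equiv 0,1,4,6$ or $8\pmod{11}$, which completes the proof. \qed

\section{Conclusion}

Theorem \ref{t2} has no analogue in weight $2$. Indeed, the proof of \eqref{val} applies to $\eta(z)^{4-r}\eta(2z)^r$ with $\kappa=2$. For every $\ell\geq 5$ it produces a congruence whenever the least nonnegative residue of $-(r+4)/24$ exceeds $(\ell-1)/2$.

Our argument has one unknown for each dimension of a space of modular forms of level $N$, and this is why the bound depends on $N$. Sinick's theorem suggests that the dependence may be unnecessary.

\begin{question}
For primes $\ell\nmid N$, can $C(N,j_0)$ be replaced by a bound that depends only on $j_0$?
\end{question}

In weights $1/2$ and $3/2$ there are congruences in nonzero classes. They say only that the expansion vanishes on a quadratic class modulo $\ell$, and they produce no second form to which Lemma \ref{key} could be applied.

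\begin{question}
Fix $N$ and let $\ell$ be large. Suppose that an eta quotient of level $N$ and weight $1/2$ or $3/2$ obeys a Ramanujan congruence modulo $\ell$. Must it be congruent to an $\ell$-th power times a linear combination of unary theta series?
\end{question}

\begin{thebibliography}{9}
\bibitem{ab} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. 153 (2003), 487--502.
\bibitem{bo} M. Boylan, \emph{Exceptional congruences for powers of the partition function}, Acta Arith. 111 (2004), 187--203.
\bibitem{de} M. Dewar, \emph{Non-existence of Ramanujan congruences in modular forms of level four}, Canad. J. Math. 63 (2011), 1284--1306.
\bibitem{gr} B. H. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. 61 (1990), 445--517.
\bibitem{hs} M. D. Hirschhorn and J. A. Sellers, \emph{A family of congruences modulo 7 for partitions with monochromatic even parts and multi-colored odd parts}, arXiv:2507.09752.
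\bibitem{ka} N. M. Katz, \emph{A result on modular forms in characteristic $p$}, in Modular Functions of One Variable V, Lecture Notes in Math. 601, Springer, 1977, 53--61.
\bibitem{ko} I. Kiming and J. B. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. 59 (1992), 348--360.
\bibitem{si} J. Sinick, \emph{Ramanujan congruences for a class of eta quotients}, Int. J. Number Theory 6 (2010), 835--847.
\bibitem{wa} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.
\end{thebibliography}

\end{document}
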